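\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{a4wide,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{A fourth moment proof of the error bound for the recursive marginal quantization of the Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the quadratic error bound of Pag\`es and Sagna for the recursive marginal quantization of the Euler scheme. The earlier proofs are mostly devoted to a moment of order $p\in(2,3]$, which they estimate through a Taylor expansion of $|x|^p$ on $\R^d$. We estimate the fourth moment instead, for which it is enough to expand a square. One inequality then governs both the propagation of the error and the size of the quantized scheme. The resulting constants are no larger than the original ones, once an exponent is corrected in the original statement. An example shows that this correction is necessary.
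\end{abstract}

\section{Introduction}

Optimal quantization looks for the best approximation of a random vector by another one which takes at most $N$ values. It comes from signal transmission (see \cite{GraLus} for the theory) and has been used in Numerical Probability for integration \cite{Pag}, optimal stopping \cite{BalPag} and stochastic control \cite{PagPhaPri}. In such problems one often needs expectations, or conditional expectations, of functions of a diffusion
\[
X_t=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T],
\]
where $x_0\in\R^d$ and $W$ is a standard Brownian motion in $\R^q$. Time is discretized by the Euler scheme $(\bar X_k)_{0\le k\le n}$, and quantization then turns the expectations into finite sums.

\medskip
{\em The recursive marginal quantization and its error}. The method of Pag\`es and Sagna \cite{PagSag} alternates two operations. An Euler step leads from $\widehat X_{k-1}$ to a random vector $\widetilde X_k$, and an optimal quantization with $N_k$ points leads from $\widetilde X_k$ to $\widehat X_k$. Their main result \cite[Theorem~3.1]{PagSag} has the form
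\begin{equation}\label{EqIntro}
\|\bar X_k-\widehat X_k\|_2\le K_{2,d,\eta}\sum_{\ell=1}^k a_\ell\,N_\ell^{-1/d},
\end{equation}
with explicit coefficients $a_\ell$ which stay bounded as $n\to\infty$. The rate $N_\ell^{-1/d}$ comes from Pierce's Lemma, which requires a moment of $\widetilde X_\ell$ of some order $p=2+\eta>2$. The difficulty is to bound such a moment uniformly in $n$.

In \cite{PagSag} this is done for $p\in(2,3]$. The Hessian of $|x|^p$ is computed and a Taylor remainder is estimated. The resulting mixed terms are separated, the drift is treated by a convexity argument, and the one step bound is iterated. The later analysis of product quantization \cite{FioPagSag} follows this route. So do the extensions to general Markov schemes \cite[Lemma~2.1]{PagSag2} and to $L^p$ errors \cite[Lemmas~2.3 and~2.4]{NmePag}.

\medskip
{\em The fourth moment approach}. It is easier to prove more and to bound $\|\widetilde X_\ell\|_4$, because $|x|^4$ is a polynomial. If $Z$ is a standard Gaussian vector independent of $(U,A)$, expanding a square gives
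\begin{equation}\label{EqKey}
\|U+AZ\|_r^2\le\|U\|_r^2+(r-1)\|A\|_r^2,\qquad r\in\{2,4\}.
\end{equation}
The case $r=2$ propagates the error and the case $r=4$ bounds the moments. As \eqref{EqKey} involves norms, the drift is handled by the triangle inequality. This proves \eqref{EqIntro}, with explicit bounded coefficients, without differentiating anything. The exponent $p$ enters the computations only at the end, in a scalar check that our coefficients do not exceed those of \cite{PagSag}.

The recursion on the error and the use of stationarity and of Pierce's Lemma are taken from \cite{PagSag}. Inequalities of type \eqref{EqKey} are classical: expanding the fourth power is the usual proof of the $(2,4)$ case of Bonami's inequality \cite{Bon}, and a version for real martingale increments and every $r\ge2$ can be found in Rio \cite{Rio}. Our contribution is to use \eqref{EqKey} in place of the fractional moment estimates, and to show that nothing is lost. Pierce's Lemma, on which the earlier proofs also rest, is the only result on quantization that we quote.

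Section~\ref{SecBack} collects two facts on optimal quantizers. Section~\ref{SecMQ} describes the algorithm and establishes the error bound. The two lemmas used there are proved in the appendix.

\bigskip
\noindent{\sc Notations}. We write $|\cdot|$ and $(\cdot|\cdot)$ for the Euclidean norm and inner product, and $\|A\|=(\sum_{i,j}a_{ij}^2)^{1/2}$ for a matrix $A=[a_{ij}]$. For a random vector $U$ and a random matrix $A$, we put $\|U\|_r=(\E|U|^r)^{1/r}$ and $\|A\|_r=(\E\|A\|^r)^{1/r}$. The letter $Z$ always denotes an ${\cal N}(0;I_q)$-distributed vector.

\section{Background on quadratic optimal quantization}\label{SecBack}

Let $X$ be a square integrable random vector in $\R^d$. For a finite grid $\Gamma\subset\R^d$, let ${\rm Proj}_\Gamma$ be a Borel nearest neighbor projection on $\Gamma$ and set $\widehat X^\Gamma={\rm Proj}_\Gamma(X)$. The quantization error at level $N$ is
\[
e_{N,2}(X)=\inf\big\{\|X-\widehat X^\Gamma\|_2\,:\ {\rm card}(\Gamma)\le N\big\},
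\]
and a grid which attains this infimum is called a {\em quadratic optimal quantizer at level $N$}. If $Y$ takes its values in $\Gamma$, then $|X-Y|\ge|X-\widehat X^\Gamma|$. Hence $\|X-Y\|_2\ge e_{N,2}(X)$ whenever $Y$ takes at most $N$ values.

\begin{thm}[Pierce's Lemma, see \cite{GraLus,LusPag}]\label{ThmPierce}
For every $\eta>0$ there is a constant $K_{2,d,\eta}$, depending only on $d$ and $\eta$, such that for every $X$ and every $N\ge1$,
\[
e_{N,2}(X)\le K_{2,d,\eta}\,\inf_{\zeta\in\R^d}\|X-\zeta\|_{2+\eta}\;N^{-1/d}.
\]
\end{thm}

The second fact is the well-known stationarity of optimal quantizers, which we recall with its usual proof.

\begin{prop}\label{PropStat}
If $\Gamma$ is a quadratic optimal quantizer for $X$ at level $N$, then $\widehat X^\Gamma=\E(X\,|\,\widehat X^\Gamma)$ a.s. In particular, $\|\widehat X^\Gamma\|_4\le\|X\|_4$.
\end{prop}

\begin{proof}[{\bf Proof}]
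The vector $Y=\E(X\,|\,\widehat X^\Gamma)$ takes at most $N$ values. By Pythagoras' theorem,
$\|Y-\widehat X^\Gamma\|_2^2=e_{N,2}(X)^2-\|X-Y\|_2^2\le0$.
The second claim follows from Jensen's inequality.
\end{proof}

\section{Recursive marginal quantization of the Euler scheme}\label{SecMQ}

The coefficients $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times q}$ are Borel functions. As in \cite{PagSag}, we assume that $b(\cdot,0)$ and $\sigma(\cdot,0)$ are bounded and that, for all $t$, $x$, $y$,
\begin{equation}\label{EqLip}
|b(t,x)-b(t,y)|\le[b]_{\rm Lip}|x-y|,\qquad\|\sigma(t,x)-\sigma(t,y)\|\le[\sigma]_{\rm Lip}|x-y|.
\end{equation}
With $L=\max\big([b]_{\rm Lip},[\sigma]_{\rm Lip},\|b(\cdot,0)\|_{\sup},\|\sigma(\cdot,0)\|_{\sup}\big)$, we then have
\begin{equation}\label{EqGrowth}
|b(t,x)|\le L(1+|x|),\qquad\|\sigma(t,x)\|\le L(1+|x|).
\end{equation}

\subsection{The algorithm}

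Let $\Delta=T/n$, $t_k=k\Delta$ and $Z_k=(W_{t_k}-W_{t_{k-1}})/\sqrt\Delta$. The Euler operator is
\[
{\cal E}_k(x,z)=x+\Delta\,b(t_k,x)+\sqrt\Delta\,\sigma(t_k,x)z .
\]
Given deterministic grids $\Gamma_1,\dots,\Gamma_n$, we start from $\bar X_0=\widetilde X_0=\widehat X_0=x_0$ and define, for $k=0,\dots,n-1$,
\[
\bar X_{k+1}={\cal E}_k(\bar X_k,Z_{k+1}),\qquad
\widetilde X_{k+1}={\cal E}_k(\widehat X_k,Z_{k+1}),\qquad
\widehat X_{k+1}={\rm Proj}_{\Gamma_{k+1}}(\widetilde X_{k+1}).
\]
By \eqref{EqGrowth} these vectors have moments of all orders. Moreover, $Z_{k+1}$ is independent of $(\bar X_k,\widehat X_k)$.

\subsection{The error analysis}

Our bound is expressed through the nonnegative numbers $\rho_k$ given by
\begin{equation}\label{EqRho}
\rho_0=|x_0|,\qquad\rho_{k+1}^2=(\rho_k+\Delta v_k)^2+3\Delta v_k^2,\qquad\text{where } v_k=L(1+\rho_k).
\end{equation}

\begin{thm}\label{ThmMain}
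Let $b$ and $\sigma$ be as above and set $C_{b,\sigma}=[b]_{\rm Lip}+\frac12[\sigma]_{\rm Lip}^2$. Suppose that each $\Gamma_k$ is a quadratic optimal quantizer for $\widetilde X_k$ at level $N_k$. Let $\eta\in(0,2]$ and $k\in\{0,\dots,n\}$.

\smallskip
\noindent$(a)$ We have
\[
\|\bar X_k-\widehat X_k\|_2\le K_{2,d,\eta}\sum_{\ell=1}^k e^{C_{b,\sigma}(t_k-t_\ell)}\,\rho_\ell\,N_\ell^{-1/d}.
\]

\noindent$(b)$ In particular, \eqref{EqIntro} holds with $a_\ell=e^{C_{b,\sigma}(t_k-t_\ell)}M_p(t_\ell)^{1/p}$, where $p=2+\eta$,
\[
M_p(t)=e^{(\kappa_p+K_p)t}|x_0|^p+\frac{e^{\kappa_p\Delta}L+K_p}{\kappa_p+K_p}\big(e^{(\kappa_p+K_p)t}-1\big),
\]
$\kappa_p=\frac{(p-1)(p-2)}2+2pL$ and $K_p=2^{p-1}L^p\big(1+p+\Delta^{\frac p2-1}\big)\E|Z|^p$.
\end{thm}

Two comments are in order before the proof.

\begin{rem}\label{RemBounded}
The coefficients in $(a)$ are bounded uniformly in $n$, and $(b)$ is not needed to see it. Since $2\rho(1+\rho)\le3(1+\rho^2)$ and $(1+\rho)^2\le2(1+\rho^2)$, each step of \eqref{EqRho} multiplies $1+\rho_k^2$ by at most $1+(3L+6L^2)\Delta+2L^2\Delta^2\le e^{(3L+6L^2)\Delta}$. Hence
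\[
1+\rho_k^2\le e^{(3L+6L^2)t_k}\big(1+|x_0|^2\big).
\]
\end{rem}

\begin{rem}\label{RemMisprint} ({\em On the original statement})
For $\eta\in(0,1]$, claim $(b)$ is Theorem~3.1 of \cite{PagSag}, except that the first factor of $a_\ell$ is printed there as $e^{C_{b,\sigma}(t_k-t_\ell)/p}$. The division by $p$ is a misprint. The proof in \cite{PagSag} produces the same factor as ours, and the printed inequality is false.

To see this, take $d=q=1$, $b(t,x)=x$, $\sigma\equiv1$, $x_0=0$ and $T=n$, so that $\Delta=L=C_{b,\sigma}=1$. Choose $N_1=1$. Then $\widehat X_1=0$, so $\widehat X_n$ is a function of $Z_2,\dots,Z_n$, whereas $\bar X_n=\sum_{j=1}^n2^{n-j}Z_j$. Thus, whatever the other grid sizes,
\[
\|\bar X_n-\widehat X_n\|_2\ge\E\big[Z_1(\bar X_n-\widehat X_n)\big]=2^{n-1}.
\]
As $N_2,\dots,N_n\to\infty$, the printed bound tends to $K_{2,1,\eta}M_p(1)^{1/p}e^{(n-1)/p}$. This is less than $2^{n-1}$ for large $n$, because $e^{1/p}<2$ and $M_p(1)$ does not depend on $n$.
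\end{rem}

Claim $(a)$ uses only the first of the two lemmas below. The second is deterministic and serves to deduce $(b)$. Both are proved in the appendix.

\begin{lem}\label{LemKey}
Let $r\in\{2,4\}$. Let $U$ be a random vector in $\R^d$ and $A$ a random $d\times q$ matrix, both in $L^r$, with $(U,A)$ independent of $Z$. Then $\|U+AZ\|_r^2\le\|U\|_r^2+(r-1)\|A\|_r^2$.
\end{lem}

\begin{lem}\label{LemConst}
For every $p>2$ and every $k=0,\dots,n$, we have $\rho_k^p\le M_p(t_k)$.
\end{lem}

\begin{proof}[{\bf Proof} (of Theorem~\ref{ThmMain})]
{\sc Step 1} ($r=4$). We show by induction that $\|\widetilde X_k\|_4\le\rho_k$, which is clear for $k=0$. If this holds for some $k<n$, then $\|\widehat X_k\|_4\le\rho_k$ by Proposition~\ref{PropStat}. By \eqref{EqGrowth}, $b(t_k,\widehat X_k)$ and $\sigma(t_k,\widehat X_k)$ then have $L^4$-norm at most $v_k$. Lemma~\ref{LemKey} gives
\[
\|\widetilde X_{k+1}\|_4^2\le\|\widehat X_k+\Delta b(t_k,\widehat X_k)\|_4^2+3\Delta\|\sigma(t_k,\widehat X_k)\|_4^2
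\le(\rho_k+\Delta v_k)^2+3\Delta v_k^2=\rho_{k+1}^2 .
\]

\noindent{\sc Step 2} ($r=2$). Put $\varepsilon_k=\|\bar X_k-\widehat X_k\|_2$. Apply Lemma~\ref{LemKey} to ${\cal E}_k(\bar X_k,Z_{k+1})-{\cal E}_k(\widehat X_k,Z_{k+1})$. By \eqref{EqLip},
\[
\|\bar X_{k+1}-\widetilde X_{k+1}\|_2^2\le\big((1+\Delta[b]_{\rm Lip})^2+\Delta[\sigma]_{\rm Lip}^2\big)\varepsilon_k^2\le e^{2C_{b,\sigma}\Delta}\varepsilon_k^2 .
\]
Since $2+\eta\le4$, Step~1 gives $\|\widetilde X_{k+1}\|_{2+\eta}\le\rho_{k+1}$. The triangle inequality and Theorem~\ref{ThmPierce} now yield
\[
\varepsilon_{k+1}\le\|\bar X_{k+1}-\widetilde X_{k+1}\|_2+e_{N_{k+1},2}(\widetilde X_{k+1})
\le e^{C_{b,\sigma}\Delta}\varepsilon_k+K_{2,d,\eta}\,\rho_{k+1}N_{k+1}^{-1/d}.
\]
Iterating from $\varepsilon_0=0$ proves $(a)$. Claim $(b)$ follows by Lemma~\ref{LemConst}.
\end{proof}

\noindent{\sc Practitioner's corner}. In \cite{PagSag} the coefficients of the bound are used to distribute a total number of points among the grids. The coefficients in $(a)$ can serve the same purpose. They are computed in one pass from \eqref{EqRho}, and they involve neither $\eta$ nor the dimension $q$ of the noise. By contrast, $M_p$ carries the factor $\E|Z|^p\ge q^{p/2}$ in its exponent.

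\appendix
\section*{Appendix}

\begin{proof}[{\bf Proof} (of Lemma~\ref{LemKey})]
Suppose first that $U$ and $A$ are deterministic. Set $G=AZ$, so that $\E|G|^2=\|A\|^2$ and
\[
|U+G|^2=|U|^2+2(U|G)+|G|^2 .
\]
Take the expectation of this identity and of its square. The terms which are odd in $G$ vanish, so $\E|U+G|^2=|U|^2+\|A\|^2$ and
\[
\E|U+G|^4=|U|^4+2|U|^2\|A\|^2+4\,\E(U|G)^2+\E|G|^4\le\big(|U|^2+3\|A\|^2\big)^2 .
\]
Here we used $\E(U|G)^2\le|U|^2\|A\|^2$ and, the coordinates $G_i$ being centered Gaussian, $\E|G|^4\le\big(\sum_i\|G_i^2\|_2\big)^2=3\|A\|^4$.

In general, condition on $(U,A)$. The case $r=2$ follows at once, and
\[
\|U+AZ\|_4^2\le\big\|\,|U|^2+3\|A\|^2\,\big\|_2\le\|U\|_4^2+3\|A\|_4^2 .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof} (of Lemma~\ref{LemConst})]
Interpolate \eqref{EqRho} by the continuous function $\rho\ge0$ on $[0,T]$ defined by
\[
\rho(t_k+s)^2=(\rho_k+sv_k)^2+3sv_k^2,\qquad 0\le s\le\Delta,
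\]
and set $v=L(1+\rho)$. Between $t_k$ and $t_{k+1}$ we have $\rho_k+sv_k\le\rho$ and $v_k\le v$, hence $(\rho^2)'\le2\rho v+3v^2$. Applying Young's inequality to each term, we get
\[
(\rho^p)'\le p\rho^{p-1}v+\frac p2\,\rho^{p-2}\cdot3v^2
\le\big(2pL\rho^p+L\big)+\Big(\frac{p-2}2\,\rho^p+3^{p/2}v^p\Big)
\le\kappa_p\rho^p+L+3^{p/2}v^p .
\]
Let $\xi$ be the first coordinate of $Z$. Jensen's inequality for the probability $\xi^2\,d\mathbb P$ gives
\[
3^{p/2}=(\E\,\xi^4)^{p/2}\le\E|\xi|^{p+2}=(1+p)\,\E|\xi|^p\le(1+p)\,\E|Z|^p .
\]
As $v^p\le2^{p-1}L^p(1+\rho^p)$, it follows that $3^{p/2}v^p\le K_p(1+\rho^p)$. Therefore $(\rho^p)'\le(\kappa_p+K_p)\rho^p+L+K_p$ outside the points $t_k$. Multiplying by $e^{-(\kappa_p+K_p)t}$ and integrating, we obtain
\[
\rho(t)^p\le e^{(\kappa_p+K_p)t}|x_0|^p+\frac{L+K_p}{\kappa_p+K_p}\big(e^{(\kappa_p+K_p)t}-1\big)\le M_p(t).\qedhere
\]
\end{proof}

\end{document}
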